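\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the uniform convergence of penalized Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the contraction theorem of Champagnat and Villemonais for penalized time-inhomogeneous Markov processes, with the same assumptions and constants. It consists of one inequality between the extreme values of a quotient of two expectations. A variant of this inequality gives the convergence of ratios of expected penalizations under a weaker assumption than theirs.
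\end{abstract}

\section{Introduction}
\label{sec:intro}

In~\cite[Thm.\,2.1]{CV18}, Champagnat and Villemonais bounded the speed at which a penalized Markov process forgets its initial distribution. Their estimate extends their work on absorbed processes~\cite{CV16}. It holds on any measurable space, in discrete or continuous time, and it only requires transition laws to overlap two at a time.

The proofs of this estimate known to us follow the approach to Feynman-Kac semi-groups of Del Moral and Guionnet~\cite{DG01} and Del Moral and Miclo~\cite{DM02}; see~\cite{DHJ23} for a recent review. They have four parts:
\begin{itemize}
\item[(a)] the process penalized up to a fixed horizon defines an auxiliary Markov semi-group;
\item[(b)] the kernels of this semi-group are bounded from below by new measures, which depend on the horizon;
\item[(c)] this lower bound is turned into a contraction for arbitrary pairs of initial laws, by Dobrushin's lemma~\cite{Dob56} or by means of a residual kernel, and the contraction is iterated;
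\item[(d)] a further computation transfers the result to the nonlinear semi-group.
\end{itemize}
In~\cite[Sec.\,6]{CV18}, part~(a) and Dobrushin's lemma are taken as known. All four parts are written out by Bansaye, Cloez and Gabriel~\cite[Lem.\,2.5]{BCG20}, whose argument is adapted by Ligonni\`ere~\cite[Sec.\,3.1]{Lig23}. These two papers make the stronger assumption that one minorizing measure serves for all starting points.

The proof given here uses no auxiliary Markov semi-group, constructs no measure and quotes no contraction lemma. We fix an event and write its penalized probability as a quotient $g/h$, where $g$ and $h$ solve the same linear backward equation. If $ah\leq g\leq bh$, then $bh-g$ and $g-ah$ are nonnegative, and their sum $(b-a)h$ does not involve $g$. It is a multiple of the expected penalization, which is exactly what the coefficient of~\cite{CV18} controls. Hence the best interval $[a,b]$ shrinks at each step backward in time. Since the bounds $ah\leq g\leq bh$ can be integrated against any initial law, the nonlinear semi-group needs no separate argument.

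The ingredients are classical. Following the maximum and minimum of a function under repeated averaging is Markov's method for stochastic matrices (see~\cite[Ch.\,3]{Sen81}), which is dual to the contraction in~(c). The oscillation of a quotient under a positive operator was studied by Hopf~\cite{Hop63}, whose theorem needs two-sided bounds on the kernel that are not available here. Applying one lower bound to both $bh-g$ and $g-ah$ is the usual way to deduce decay of oscillation from a Harnack inequality; see~\cite{FSY99,HPS07} for quotients of solutions of parabolic equations. Finally, the two elementary bounds~\eqref{eq:two-bounds} below also appear in~\cite{CV18}. Our contribution is to observe that these bounds, applied directly to $g$ and $h$, give the whole theorem.

Section~\ref{sec:main} fixes the notation and states the theorem. Section~\ref{sec:ratio} states a by-product of the method (Proposition~\ref{prop:ratio}). The theorem is proved in Section~\ref{sec:pf-thm} and the proposition in Section~\ref{sec:pf-prop}.

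\section{Main result}
\label{sec:main}

The setting is that of~\cite{CV18}. All times belong to $I$, which is either $\N$ or $[0,+\infty)$. We are given a possibly time-inhomogeneous Markov process $X$ with values in a measurable space $(E,\cE)$, and $\sigma$-fields $\cF_{s,t}$ such that $X_r$ is $\cF_{s,t}$-measurable for $s\leq r\leq t$. We write $\E_{s,x}$ for the expectation when $X$ starts from $x$ at time $s$, and $\E_{s,\mu}=\int_E\mu(dx)\,\E_{s,x}$ for a finite measure $\mu$.

The penalization is a family of nonnegative $\cF_{s,t}$-measurable random variables $Z_{s,t}$ such that, for $s\leq r\leq t$ and $x\in E$,
\begin{align}
\label{eq:hyp}
Z_{s,t}=Z_{s,r}Z_{r,t},\qquad 0<\E_{s,x}(Z_{s,t})\leq\sup_{y\in E}\E_{s,y}(Z_{s,t})<\infty.
\end{align}
For $s\leq t\leq T$, a probability measure $\mu$ and a bounded measurable function $f$, put
\begin{align*}
\Phi_{s,t}(\mu)(f)=\frac{\E_{s,\mu}(f(X_t)Z_{s,t})}{\E_{s,\mu}(Z_{s,t})},
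\qquad
K^T_{s,t}f(x)=\frac{\E_{s,x}(f(X_t)Z_{s,T})}{\E_{s,x}(Z_{s,T})},
\end{align*}
and let $\mu K^T_{s,t}$ be the probability measure $f\mapsto\mu(K^T_{s,t}f)$.

For $r\geq1$ and $x_1,x_2\in E$, let $\nu_{r,x_1,x_2}$ be the largest measure dominated by both $\Phi_{r-1,r}(\delta_{x_1})$ and $\Phi_{r-1,r}(\delta_{x_2})$. The coefficient of Champagnat and Villemonais is
\begin{align}
\label{eq:def-d}
d_r=\inf_{T\geq r,\ x_1,x_2\in E}\ \frac{\E_{r,\nu_{r,x_1,x_2}}(Z_{r,T})}{\sup_{x\in E}\E_{r,x}(Z_{r,T})}\ \in[0,1].
\end{align}
For $t\geq s+1$ we abbreviate
\begin{align*}
\Pi_{s,t}=\prod_{k=0}^{\lfloor t-s\rfloor-1}(1-d_{t-k}).
\end{align*}
The total variation norm is $\|m\|_{TV}=\sup_{A\in\cE}m(A)-\inf_{A\in\cE}m(A)$. Passing to complements, we see that
\begin{align}
\label{eq:TV}
\|m\|_{TV}=2\sup_{A\in\cE}m(A)\quad\text{when }m(E)=0.
\end{align}

\begin{thm}[{\cite[Thm.\,2.1]{CV18}}]
\label{thm:main}
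Let $s,t,T\in I$ satisfy $s+1\leq t\leq T$. Any two probability measures $\mu_1,\mu_2$ on $E$ satisfy
\begin{align}
\label{eq:main-1}
\left\|\mu_1K^T_{s,t}-\mu_2K^T_{s,t}\right\|_{TV}\leq\Pi_{s,t}\,\|\mu_1-\mu_2\|_{TV}
\end{align}
and
\begin{align}
\label{eq:main-2}
\left\|\Phi_{s,t}(\mu_1)-\Phi_{s,t}(\mu_2)\right\|_{TV}\leq2\,\Pi_{s,t}.
\end{align}
\end{thm}

\begin{rem}
The proof also gives the version for arbitrary non-overlapping time intervals stated in~\cite[Rem.\,1]{CV18}. Indeed, inequality~\eqref{eq:key} below holds with any earlier time in place of $r-1$, once $\nu_{r,x_1,x_2}$ and $d_r$ are defined accordingly, and the inclusion~\eqref{eq:nested} covers the gaps between intervals.
\end{rem}

\section{Convergence of ratios of expected penalizations}
\label{sec:ratio}

When $g$ and $h$ are both expected penalizations, their roles in the quotient $g/h$ can be exchanged. This symmetry leads to the following estimate.

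\begin{prop}
\label{prop:ratio}
Let $t\geq s+1$. For all $u,v\geq t$ and $x,y\in E$,
\begin{align}
\label{eq:ratio}
\frac{\E_{s,x}(Z_{s,u})}{\E_{s,y}(Z_{s,u})}\geq(1-\Pi_{s,t})^2\ \frac{\E_{s,x}(Z_{s,v})}{\E_{s,y}(Z_{s,v})}.
\end{align}
Consequently, if $\liminf_{t\to\infty}\Pi_{s,t}=0$, then for each $y\in E$ the function $x\mapsto\E_{s,x}(Z_{s,u})/\E_{s,y}(Z_{s,u})$ converges uniformly, as $u\to\infty$, to a positive bounded function.
\end{prop}

This convergence is obtained in~\cite[Prop.\,3.1]{CV18} under the stronger condition $\liminf_{t\to\infty}\Pi_{s,t}/d'_t=0$. There $d'_t\leq d_t$ is defined as in~\eqref{eq:def-d}, but with the largest measure dominated by all the laws $\Phi_{t-1,t}(\delta_x)$, $x\in E$. Factors analogous to $1/d'_t$ appear in~\cite{BCG20,Lig23}. Proposition~\ref{prop:ratio} shows that the convergence does not require this second coefficient. In discrete time, for instance, $\sum_r d_r=\infty$ is enough.

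\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf-thm}

Fix $A\in\cE$. For $r\leq t$, set
\begin{align*}
g_r(x)=\E_{r,x}(\one_A(X_t)Z_{r,T}),\qquad h_r(x)=\E_{r,x}(Z_{r,T}),\qquad F_r=g_r/h_r.
\end{align*}
Let $a_r=\inf_EF_r$ and $b_r=\sup_EF_r$, so that $0\leq a_r\leq b_r\leq1$ and
\begin{align}
\label{eq:sandwich}
a_rh_r\leq g_r\leq b_rh_r.
\end{align}
For $q\leq r$, the Markov property and~\eqref{eq:hyp} give $g_q(x)=\E_{q,x}(Z_{q,r}\,g_r(X_r))$, and likewise for $h$. Therefore
\begin{align}
\label{eq:quotient}
F_q(x)=\frac{\Phi_{q,r}(\delta_x)(g_r)}{\Phi_{q,r}(\delta_x)(h_r)},
\end{align}
and, by~\eqref{eq:sandwich},
\begin{align}
\label{eq:nested}
[a_q,b_q]\subset[a_r,b_r].
\end{align}

\medskip
\noindent\textit{Step 1: the interval $[a_s,b_s]$ has length at most $\Pi_{s,t}$.}\\
Let $1\leq r\leq t$ and $x_1,x_2\in E$, and write $\pi_i=\Phi_{r-1,r}(\delta_{x_i})$ and $\nu=\nu_{r,x_1,x_2}$. Then
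\begin{align}
\label{eq:two-bounds}
\pi_i\geq\nu\quad\text{and}\quad0<\pi_i(h_r)\leq\|h_r\|_\infty.
\end{align}
The functions $b_rh_r-g_r$ and $g_r-a_rh_r$ are nonnegative, so~\eqref{eq:quotient}, \eqref{eq:two-bounds} and~\eqref{eq:def-d} yield
\begin{align}
\big(b_r-F_{r-1}(x_1)\big)+\big(F_{r-1}(x_2)-a_r\big)
&=\frac{\pi_1(b_rh_r-g_r)}{\pi_1(h_r)}+\frac{\pi_2(g_r-a_rh_r)}{\pi_2(h_r)}\notag\\
&\geq\frac{\nu(b_rh_r-g_r)+\nu(g_r-a_rh_r)}{\|h_r\|_\infty}\notag\\
&=(b_r-a_r)\,\frac{\nu(h_r)}{\|h_r\|_\infty}\ \geq\ d_r\,(b_r-a_r).
\label{eq:key}
\end{align}
Taking the infimum over $x_1,x_2$ gives $b_{r-1}-a_{r-1}\leq(1-d_r)(b_r-a_r)$. We apply this for $r=t,t-1,\ldots,t-n+1$, where $n=\lfloor t-s\rfloor$. With~\eqref{eq:nested} and $b_t-a_t\leq1$, we obtain
\begin{align*}
b_s-a_s\leq b_{t-n}-a_{t-n}\leq\Pi_{s,t}.
\end{align*}

\medskip
\noindent\textit{Step 2: proof of~\eqref{eq:main-1} and~\eqref{eq:main-2}.}\\
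Since $K^T_{s,t}\one_A=F_s=a_s+\int_{a_s}^{b_s}\one_{\{F_s>c\}}\,dc$, Step~1 and~\eqref{eq:TV} give
\begin{align*}
\mu_1K^T_{s,t}(A)-\mu_2K^T_{s,t}(A)=\int_{a_s}^{b_s}(\mu_1-\mu_2)(\{F_s>c\})\,dc\leq\tfrac12\,\Pi_{s,t}\,\|\mu_1-\mu_2\|_{TV}.
\end{align*}
When $T=t$, both numbers $\Phi_{s,t}(\mu_i)(A)=\mu_i(g_s)/\mu_i(h_s)$ lie in $[a_s,b_s]$ by~\eqref{eq:sandwich}, so they differ by at most $\Pi_{s,t}$. In each case, taking the supremum over $A$ and using~\eqref{eq:TV} completes the proof.\qed

\section{Proof of Proposition~\ref{prop:ratio}}
\label{sec:pf-prop}

For $r\leq t$, now set $g_r(x)=\E_{r,x}(Z_{r,u})$ and $h_r(x)=\E_{r,x}(Z_{r,v})$. Define $F_r$, $a_r$ and $b_r$ from these functions as before. We allow $b_r=\infty$, with $1/\infty=0$. Then~\eqref{eq:quotient}, \eqref{eq:nested} and~\eqref{eq:two-bounds} remain true. Instead of $b_r-a_r$, we follow $\rho_r=\sqrt{a_r/b_r}\in[0,1]$. (The number $-2\log\rho_r$ is Hilbert's projective distance between $g_r$ and $h_r$, as used by Birkhoff~\cite{Bir57}.)

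\medskip
\noindent\textit{Step 1: proof of~\eqref{eq:ratio}.}\\
We claim that, for $1\leq r\leq t$,
\begin{align}
\label{eq:rho}
1-\rho_{r-1}\leq(1-d_r)(1-\rho_r).
\end{align}
If $d_r=0$, this follows from~\eqref{eq:nested}. Otherwise, take $x_1,x_2\in E$ and let $\pi_i$ and $\nu$ be as in Section~\ref{sec:pf-thm}. Then $\nu\neq0$, and $c=\nu(g_r)/\nu(h_r)$ is a positive real number in $[a_r,b_r]$. As in~\eqref{eq:key},
\begin{align*}
F_{r-1}(x_2)-a_r=\frac{\pi_2(g_r-a_rh_r)}{\pi_2(h_r)}\geq(c-a_r)\,\frac{\nu(h_r)}{\|h_r\|_\infty}\geq d_r\,(c-a_r).
\end{align*}
Since~\eqref{eq:def-d} also applies to $g_r$, we may exchange $g$ and $h$ to get
\begin{align*}
\frac1{F_{r-1}(x_1)}-\frac1{b_r}\geq d_r\left(\frac1c-\frac1{b_r}\right).
\end{align*}
These two bounds and the Cauchy-Schwarz inequality give
\begin{align*}
\frac{F_{r-1}(x_2)}{F_{r-1}(x_1)}\geq\big((1-d_r)a_r+d_rc\big)\left(\frac{1-d_r}{b_r}+\frac{d_r}{c}\right)\geq\big((1-d_r)\rho_r+d_r\big)^2.
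\end{align*}
The infimum of the left-hand side over $x_1,x_2$ is $\rho_{r-1}^2$, which proves~\eqref{eq:rho}. Iterating~\eqref{eq:rho} and using~\eqref{eq:nested}, we find $1-\rho_s\leq\Pi_{s,t}$. Hence $F_s(x)/F_s(y)\geq(1-\Pi_{s,t})^2$, which is~\eqref{eq:ratio}.

\medskip
\noindent\textit{Step 2: uniform convergence.}\\
Fix $y$ and put $R_u(x)=\E_{s,x}(Z_{s,u})/\E_{s,y}(Z_{s,u})$. If $\Pi_{s,t}<1$, then~\eqref{eq:ratio}, applied to $(u,v)$ and to $(v,u)$, gives
\begin{align*}
\|\log R_u-\log R_v\|_\infty\leq-2\log(1-\Pi_{s,t})\quad\text{for all }u,v\geq t.
\end{align*}
When $\liminf_{t\to\infty}\Pi_{s,t}=0$, it follows that $\log R_u$ converges uniformly to a real-valued function. Each $\log R_u$ is bounded from above by~\eqref{eq:hyp}, so the limit is too. Therefore $R_u$ converges uniformly to a positive bounded function.\qed

\end{document}
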